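\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp concentration and time horizons for\\
continuous opinion dynamics systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gossip models with an arbitrary measurable interaction kernel are compared
with their mean-field limit. Up to time $\tau$, the empirical opinion
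distribution of $n$ agents is shown to obey the Wasserstein error bounds of a
sample of $ne^{-\tau}$ independent opinions, Gaussian tails included, apart
from a bias. The bias is at most of order $e^{2\tau}/n$ in general, and of
order $(1+\tau)e^{\tau}/n$ for Lipschitz kernels. Lower bounds of the same
order are proved for all population sizes, times and moments. As a
consequence, the worst-case lifetime of the mean-field approximation is
$\frac12\log n+O(1)$ for measurable kernels, and $\log n-\log\log n+O(1)$ for
Lipschitz kernels.
\end{abstract}

\section{Introduction}

In a gossip model, $n$ agents hold opinions in a set $\X\subseteq\R^d$ and
revise them in pairwise encounters. At unit rate, an agent with opinion $x$
looks at the opinion $y$ of a uniformly chosen agent, and draws a new opinion
from a law $\kappa(\cdot|x,y)$. A standard example is the Deffuant--Weisbuch
rule \cite{DNAW},
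\begin{equation}\label{DW}
x\longmapsto x+\omega_0(y-x)\one_{\{|x-y|\le R\}},\qquad
\omega_0\in(0,1),\quad R>0 .
\end{equation}

For large $n$, the empirical opinion distribution $\mu^n_t$ follows the
solution $\mu_t$ of a measure-valued ordinary differential equation. Como and
Fagnani \cite[Theorem~1]{CF} proved that, if $\X$ is bounded and $\kappa$ is
Lipschitz, then
\begin{equation}\label{old}
\PP\Bigl(\sup_{t\le\tau}W_1(\mu^n_t,\mu_t)\ge\eps\Bigr)\le\exp(-K\eps^3n)
\end{equation}
for small $\eps$ and large enough $n$. The constant $K$ given by their proof
decays exponentially in $\tau$, at a rate that grows with the Lipschitz
constant. Their hypothesis excludes (\ref{DW}), and they expected that it
could be relaxed. Three questions arise: what the right exponent in
(\ref{old}) is, whether any regularity is needed, and for how long a
population of given size follows the mean-field dynamics.

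We answer these questions by determining the worst-case error up to constant
factors. For every measurable kernel the exponent can be taken of order
$\eps^2ne^{-\tau}$, and this cannot be improved even for Lipschitz kernels.
Regularity affects only a bias term, but this term decides the lifetime of the
approximation. Measurable kernels can leave the mean-field dynamics at time
$\frac12\log n+O(1)$. Lipschitz kernels, however large their constant, cannot
do so before time $\log n-\log\log n-O(1)$, and the second logarithm is
necessary.

The reason is as follows. An opinion at time $t$ depends on about $e^t$
initial opinions, so that a perturbation can be amplified by a factor $e^t$.
However, a bounded function cannot be strongly correlated with many
independent inputs at once. The random perturbations that the dynamics
actually produces are therefore amplified only by $e^{t/2}$, in root mean
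square. The bias comes from encounters between agents who have a common
ancestor. With a measurable kernel, agents can store their whole ancestry and
detect all such encounters. With a Lipschitz kernel, only $O(t)$ digits of an
opinion can matter within time $t$, and information inequalities limit what
can be detected.

Section~\ref{sec:main} states the results. Section~\ref{sec:sens} turns the
remarks above into estimates on the mean-field flow, and
Section~\ref{sec:conc} derives the concentration bounds from them.
Section~\ref{sec:lower} gives the matching examples.

We close with the earlier work nearest to ours. Graham and M\'el\'eard
\cite{GM} proved propagation of chaos in total variation for bounded
measurable collision kernels, and G\'omez-Serrano, Graham and Le Boudec
\cite{GGL} used their method to establish the mean-field limit of the
Deffuant--Weisbuch model. Our general bias $e^{2\tau}/n$ corresponds to the
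probability of a loop in their interaction graphs, so the time scale
$\frac12\log n$ is already implicit in that method. Higher correlations and
relative entropies are estimated in \cite{PPS} and \cite{LZ}. Gaussian
concentration was obtained, under stability or smoothness assumptions on the
limit dynamics, by Peyre \cite{Pey} in Hilbert norms and by Del Moral and Rio
\cite{DR} for single test functions in discrete time. The variance bound of
\cite{DR} involves squared operator norms of the linearized flow, which here
can be of order $e^{2\tau}$. Wasserstein estimates for particular collision
rules are given in \cite{CoF,Nor,Hey}. To our knowledge, the effective sample
size $ne^{-\tau}$ for arbitrary kernels, the bound on the bias for Lipschitz
kernels, and the optimality of these bounds are new.

Several of our tools are borrowed. The tree expansion is that of Wild and
McKean \cite{Wild,McK}. A branching representation of the linearized equation
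appears in Norris \cite{Nor}. Interpolation along the limit flow is used in
\cite{DR,MM}, and in the pathwise form needed here by Heydecker \cite{Hey}.
Other sources are indicated where they are used.

\section{Problem setting and main results}\label{sec:main}

Let $\X\subseteq\R^d$ be a Borel set of diameter at most $\Delta<\infty$, and
let $\mathcal P(\X)$ be the set of its Borel probability measures. For a
signed measure $\eta$, we write $\la\eta,g\ra=\int g\,d\eta$ and
$\|\eta\|=|\eta|(\X)$. The Kantorovich--Wasserstein distance $W_1(\mu,\nu)$ is
the supremum of $\la\mu-\nu,g\ra$ over $1$-Lipschitz functions $g$ or,
equivalently, the minimal cost of a coupling. For a random variable $Y$, we
put $\|Y\|_q=(\E|Y|^q)^{1/q}$. The letters $C,c$ denote positive absolute
constants, and $C_d,c_d$ positive constants depending only on $d$. Their
values may change from line to line.

\subsection{The stochastic model and its mean-field dynamics}

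The model is that of \cite{CF}. Let $\kappa$ be a stochastic kernel from
$\X\times\X$ to $\X$. The initial opinions $X^1_0,\dots,X^n_0$ are independent
with law $\mu_0$. Agents are activated by independent rate-one Poisson clocks.
An agent $a$ activated at time $t$ chooses $b$ uniformly in $\{1,\dots,n\}$
and draws $X^a_t$ from $\kappa(\cdot|X^a_{t-},X^b_{t-})$. We put
$\mu^n_t=n^{-1}\sum_a\delta_{X^a_t}$.

The mean-field dynamics is the solution, started at $\mu_0$, of
\begin{equation}\label{ODE}
\frac{d}{dt}\mu_t=F(\mu_t)-\mu_t,\qquad
F(\mu)=\iint\kappa(\cdot|x,y)\,d\mu(x)\,d\mu(y).
\end{equation}
The map $F$ is $2$-Lipschitz on $\mathcal P(\X)$ in total variation. Hence
Picard iteration in $e^t\mu_t=\mu_0+\int_0^te^sF(\mu_s)\,ds$ gives a unique
solution $\mu_t=S_t\mu_0$, as in \cite[Theorem~1(a)]{CF}, and Gronwall's lemma
gives
\begin{equation}\label{TV}
\|S_t\mu-S_t\nu\|\le e^t\|\mu-\nu\| .
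\end{equation}
We call $\kappa$ \emph{$L$-Lipschitz} if
\[
W_1\bigl(\kappa(\cdot|x,y),\kappa(\cdot|x',y')\bigr)\le L(|x-x'|+|y-y'|)
\qquad\forall x,x',y,y'\in\X,
\]
and in that case we put $\ell=\log(e+L)$.

\subsection{Main results}

For $n\ge1$ and $\tau\ge0$, define
\[
\Err=\sup_{t\le\tau}W_1(\mu^n_t,\mu_t),\qquad m=ne^{-\tau},\qquad
r_d(m)=\begin{cases}
m^{-1/2},&d=1,\\
m^{-1/2}\sqrt{\log(e+m)},&d=2,\\
m^{-1/d},&d\ge3.
\end{cases}
\]
For integer $m$, the quantity $r_d(m)$ is the order of the mean $W_1$ error of
$m$ independent uniform points in a cube.

\begin{theorem}\label{thm:upper}
Consider either of the following cases:
\begin{enumerate}
\item[(a)] $\kappa$ is arbitrary, and $\beta=e^\tau/m$;
\item[(b)] $\kappa$ is $L$-Lipschitz, and $\beta=\ell(\ell+\tau)/m$.
\end{enumerate}
Then, for all $\mu_0\in\mathcal P(\X)$, $n\ge1$, $\tau\ge0$, $q\ge1$ and
$\eps>0$,
\begin{gather}
\|\Err\|_q\le C_d\Delta\bigl(r_d(m)+\beta\bigr)+C\Delta\sqrt{q/m},
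\label{moment}\\
\PP\Bigl(\Err\ge C_d\Delta\bigl(r_d(m)+\beta\bigr)+\eps\Bigr)
\le\exp\bigl(-c\,\eps^2ne^{-\tau}/\Delta^2\bigr).\label{tail}
\end{gather}
\end{theorem}

Apart from the trivial bound $\Err\le\Delta$, nothing better holds, in any
range of $n$, $\tau$ and $q$.

\begin{theorem}\label{thm:lower}
Let $\X=(0,1)^d$. There exist a measurable kernel and a Lipschitz kernel,
depending only on $d$, such that, for all $n\ge1$, $\tau\ge0$ and $q\ge1$,
\[
\sup_{\mu_0}\|\Err\|_q\ge c_d\min\bigl\{1,\;r_d(m)+\beta+\sqrt{q/m}\bigr\},
\]
with $\beta=e^\tau/m$ for the first kernel and $\beta=(1+\tau)/m$ for the
second.
\end{theorem}

Say that the mean-field approximation \emph{holds up to time $\tau_n$} if,
with $\tau=\tau_n$, one has $\sup_{\mu_0}\E\,\Err\to0$ as $n\to\infty$.
Solving for $\beta\to0$ in the two theorems gives the following.

\begin{corollary}\label{cor:horizon}
On $\X=(0,1)^d$, the mean-field approximation holds up to time $\tau_n$
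\begin{enumerate}
\item[(a)] for every measurable kernel if and only if
$\frac12\log n-\tau_n\to+\infty$;
\item[(b)] for every Lipschitz kernel if and only if
$\log n-\log\log n-\tau_n\to+\infty$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:upper}(a) covers the rule (\ref{DW}) with any initial law.
Since $L$ enters case (b) only through its logarithm, more can be said when
the initial law has a bounded density.

\begin{corollary}\label{cor:DW}
Consider the rule (\ref{DW}) on a bounded convex open set $\X$, and let
$\mu_0$ have a bounded density. There is a constant $K$, independent of
$n,\tau,q$, such that
\[
\|\Err\|_q\le K\bigl(r_d(m)+(1+\tau)^2/m+\sqrt{q/m}\bigr).
\]
In particular, $\E\,\Err\to0$ whenever $\log n-2\log\log n-\tau\to+\infty$.
\end{corollary}

We do not claim that the dependence on $L$ in Theorem~\ref{thm:upper} is
optimal, nor that Corollary~\ref{cor:DW} is optimal for the particular rule
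(\ref{DW}).

\section{Sensitivity of the mean-field dynamics}\label{sec:sens}

In this section and the next, we assume by scaling and translation that
$\Delta=1$ and $\X\subseteq[0,1]^d$. In this section, $\mu\in\mathcal P(\X)$
is arbitrary and $\mu_t=S_t\mu$.

Let $B$ be the symmetric bilinear map on signed measures with
$B(\nu,\nu)=\iint\kappa\,d\nu\,d\nu$. It satisfies
$\|B(\zeta,\eta)\|\le\|\zeta\|\|\eta\|$. Let $U_{s,t}$, $s\le t$, be the
propagator of the linearized equation
\begin{equation}\label{lin}
\frac{d}{dt}\eta_t=2B(\mu_t,\eta_t)-\eta_t .
\end{equation}
The Picard series of $e^{t-s}U_{s,t}$ shows that $U_{s,t}$ acts by a positive
kernel. This kernel has total mass $e^{t-s}$.

We call a random signed measure $\xi=\xi'-\xi''$ an \emph{elementary
perturbation} of $\mu$ if each of $\xi',\xi''$ either equals $\mu$, or is a
Dirac mass at a random point whose law is $\mu$ or $F(\mu)$. No independence
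is required. For instance, one opinion update changes an empirical measure
$\mu$ by $n^{-1}\xi$, where $\xi$ is an elementary perturbation of $\mu$ with
mean $F(\mu)-\mu$.

\subsection{First-order estimates}

Grow a binary tree from a single leaf, each leaf splitting at rate one into an
ordered pair of leaves. Let $T$ be the tree at time $t$, and $N$ its number of
leaves. Then $\PP(N=j)=e^{-t}(1-e^{-t})^{j-1}$, so that $\E N=e^t$ and
$\E N^2\le2e^{2t}$. Place independent opinions of law $\mu$ at the leaves, and
apply $\kappa$ at each internal vertex to the opinions of its two children.
Given $T$, let $P_T$ be the law of the opinion at the root, and let
$P^x_{T,i}$ be that law when leaf $i$ is set to $x$. Then
\begin{equation}\label{tree}
\mu_t=\E P_T,\qquad U_{0,t}\delta_x=\E\sum_{i=1}^NP^x_{T,i}.
\end{equation}
Indeed, conditioning on the first split shows that the right-hand sides solve
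the integral forms of (\ref{ODE}) and (\ref{lin}).

Let $\Q$ be a Borel partition of $\X$ into at most $e^k$ cells, with $k\ge1$.
For a union of cells $A$, and for $0<\theta\le1/4$, define the seminorms
\begin{gather*}
\|\eta\|_{\Q,A}=\sum_{Q\in\Q,\ Q\subseteq A}|\eta(Q)|,\qquad
\|\eta\|_\Q=\|\eta\|_{\Q,\X},\\
\N_\theta(\eta)=\sup\bigl\{\la\eta,g\ra:\ g\text{ is constant on cells},\
|g|\le1,\ \la\mu_t,|g|\ra\le\theta\bigr\}.
\end{gather*}
Finally, let $\phi$ be a measurable map from $\X$ to the unit ball of a
Euclidean space.

\begin{lemma}\label{lem:leaf}
If $X$ has law $\mu$ and $\eta=U_{0,t}(\delta_X-\mu)$, then
\begin{align}
\E|\la\eta,\phi\ra|^2&\le Ce^t,\label{E1}\\
\E\|\eta\|_{\Q,A}^2&\le Cke^t\mu_t(A)^{1/2},\label{E2}\\
\E\,\N_\theta(\eta)^2&\le Cke^t/\log(1/\theta).\label{E3}
\end{align}
\end{lemma}

The first bound is Hoeffding's projection argument \cite{Hoe}. The other two
use the superadditivity of mutual information, as in lower bounds for set
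disjointness \cite{BJKS}. The last one also uses a refinement of Pinsker's
inequality in the spirit of \cite{OW}.

\begin{proof}
Fix $T$, and let $X_1,\dots,X_N$ be the leaf opinions and $Z$ the root
opinion. The variables $\E[\phi(Z)|X_i]-\E\phi(Z)$ are the projections of
$\phi(Z)$ on mutually orthogonal subspaces of $L^2$. Hence
$\sum_i\int|\la P^x_{T,i}-P_T,\phi\ra|^2d\mu(x)\le1$. The Cauchy--Schwarz
inequality $|\E\sum_{i\le N}z_i|^2\le\E N\cdot\E\sum_{i\le N}|z_i|^2$ and
(\ref{tree}) now give (\ref{E1}).

Next, write $U_{0,t}(\delta_x-\mu)=e^t(\hat P^x-\hat P)$, with the probability
measures
\[
\hat P^x=e^{-t}\,\E\sum_iP^x_{T,i},\qquad \hat P=e^{-t}\,\E[NP_T].
\]
Let $H(x)$ be the relative entropy of $\hat P^x$ with respect to $\hat P$,
both restricted to $\Q$, and let $\mathrm{Ent}_\Q$ denote Shannon entropy on
$\Q$. For fixed $T$, let $I_i$ be the mutual information between $X_i$ and the
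cell containing $Z$. As the $X_i$ are independent,
$\sum_iI_i\le\mathrm{Ent}_\Q(P_T)$. Relative entropy is jointly convex and
Shannon entropy is concave, so
\begin{equation}\label{info}
\int H\,d\mu\le e^{-t}\,\E\sum_iI_i\le e^{-t}\,\mathrm{Ent}_\Q(\mu_t)
\le ke^{-t}.
\end{equation}

For (\ref{E2}), first merge all cells outside $A$ into one. With $p=\mu_t(A)$,
the entropy of $\mu_t$ on the new partition is at most
$pk-p\log p-(1-p)\log(1-p)\le3k\sqrt p$. Apply (\ref{info}) to this partition,
together with Pinsker's inequality $\|\hat P^x-\hat P\|^2_{\Q,A}\le2H(x)$.

For (\ref{E3}), put $a=\frac1{16}\log(1/\theta)$, and let $g$ be as in the
definition of $\N_\theta$. By Cauchy--Schwarz,
$\la\hat P,|g|\ra\le\sqrt{2\theta}\le e^{-4a}$. Changing the sign of $g$ if
needed, we have $z=\la\hat P^x-\hat P,g\ra\in[0,2]$. The variational formula
for relative entropy, with the test function $azg$, gives
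\[
az^2\le H(x)+\la\hat P,e^{azg}-1-azg\ra
\le H(x)+\tfrac12a^2z^2e^{2a}e^{-4a}\le H(x)+\tfrac12az^2 .
\]
Thus $\N_\theta(\hat P^x-\hat P)^2\le2H(x)/a$, and (\ref{info}) finishes the
proof.
\end{proof}

A newly formed opinion has law $F(\mu)$, which may be singular with respect to
$\mu$. The next result deals with this by regarding such an opinion as one
more split in the tree.

\begin{proposition}\label{prop:first}
Let $\xi$ be an elementary perturbation of $\mu$, and $\eta=U_{0,t}\xi$. Then
(\ref{E1})--(\ref{E3}) hold for $t\ge1$. Moreover, (\ref{E1}), and (\ref{E2})
with $A=\X$, hold for all $t\ge0$.
\end{proposition}

\begin{proof}
For $t\le1$, it suffices to use $\|\eta\|\le2e$. Let $t\ge1$, let $\N$ be one
of the three seminorms, and put $\psi(x)=\N(U_{1,t}(\delta_x-\mu_1))$. As
$U_{0,1}\xi$ has total mass zero,
\[
\eta=\int U_{1,t}(\delta_x-\mu_1)\,d(U_{0,1}\xi)(x),\qquad\text{so that}\qquad
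\N(\eta)\le\la U_{0,1}(\xi'+\xi''),\psi\ra .
\]
Lemma~\ref{lem:leaf}, applied to $\mu_1$ and the time $t-1$, gives the desired
bound for $\la\mu_1,\psi^2\ra$. It is therefore enough to prove that
\begin{equation}\label{transfer}
\int\la U_{0,1}\delta_z,\psi\ra^2\,d\pi(z)\le C\la\mu_1,\psi^2\ra
\qquad\text{for }\pi=\mu\text{ and }\pi=F(\mu).
\end{equation}

At time one, the tree has $j$ leaves with probability
$p_j=e^{-1}(1-e^{-1})^{j-1}$. Given this event, it results from $j-1$
successive splits of uniformly chosen leaves. Let $P_j$ be the corresponding
law of the root opinion, and $P_j^z$ that law when a uniformly chosen leaf is
set to $z$. Then
\[
U_{0,1}\delta_z=\sum_jjp_jP^z_j,\qquad \int P^z_j\,d\mu(z)=P_j,\qquad
\int P^z_j\,dF(\mu)(z)=P_{j+1}.
\]
Since $\mu_1=\sum_jp_jP_j$, both $P_j$ and $P_{j+1}$ are at most
$\mu_1/p_{j+1}$. The inequalities of Minkowski and Jensen give
(\ref{transfer}), with $\sqrt C=\sum_jjp_jp_{j+1}^{-1/2}<\infty$.
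\end{proof}

\subsection{Quadratic estimates for Lipschitz kernels}

In this subsection $\kappa$ is $L$-Lipschitz, $\xi$ is an elementary
perturbation of $\mu$, and $\eta_t=U_{0,t}\xi$. Let $[g]$ be the H\"older
seminorm of exponent $1/\ell$, and put
\[
\|\eta\|_{(a)}=\sup\{\la\eta,g\ra:\ |g|\le1,\ [g]\le e^a\},\qquad a\ge0 .
\]
By coupling and Jensen's inequality, the function
$\la\kappa(\cdot|x,y),g\ra$ has H\"older seminorm at most
$L^{1/\ell}[g]\le e[g]$ in each variable. The Picard series then shows that
$x\mapsto\la U_{s,t}\delta_x,g\ra$ has seminorm at most
$e^{(2e-1)(t-s)}[g]\le e^{5(t-s)}[g]$. Consequently,
\begin{equation}\label{holder}
\|B(\zeta,\eta)\|_{(a)}\le e\|\zeta\|\|\eta\|_{(a)},\qquad
\|U_{s,t}\eta\|_{(a)}\le e^{t-s}\|\eta\|_{(a+4(t-s))}.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $a\ge1$. Let $\mathcal K$ be a family of symmetric functions on $\X^2$,
bounded by $1$, with H\"older seminorm at most $e^a$ in each variable. Then
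\[
\E\sup_{K\in\mathcal K}|\la\eta_t\otimes\eta_t,K\ra|\le C_d\,\ell\,a\,e^t .
\]
If moreover $\la\mu_t\otimes\mu_t,\sup_{K\in\mathcal K}|K|\ra\le e^{-a/20}$,
then the factor $a$ can be omitted.
\end{lemma}

\begin{proof}
Write $\eta=\eta_t$. Using dyadic cubes, choose nested partitions $\Q_j$,
$j\ge0$, whose cells have diameter at most $e^{-\ell(2a+j)}$, and with
$\log|\Q_j|\le k_j=C_d\ell(a+j)$. Pick a point in each cell, and obtain $K_j$
from $K$ by moving both arguments to the chosen points of their cells. Then
$|K-K_j|\le2e^{-a-j}$. By Proposition~\ref{prop:first},
\[
\E\sup_K|\la\eta\otimes\eta,K-K_0\ra|
\le\sum_{j\ge0}4e^{-a-j}\,\E\|\eta\|^2_{\Q_{j+1}}\le C_d\ell e^t .
\]
It remains to treat $K_0$, and we put $\Q=\Q_0$. The first claim follows from
$|\la\eta\otimes\eta,K_0\ra|\le\|\eta\|_\Q^2$.

For the second claim we may assume that $a\ge200$, by the first claim, and
that $t\ge1$, as otherwise $\|\eta\|\le2e$. Define $\theta$ by
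$\theta^3=3e^{-a/20}$, so that $\theta\le1/4$ and $\log(1/\theta)\ge a/100$.
The function $\bar K=\sup_K|K_0|$ satisfies
$\la\mu_t\otimes\mu_t,\bar K\ra\le\theta^3$. Hence
\[
A=\{x:\ \la\mu_t,\bar K(x,\cdot)\ra>\theta^2\}
\]
is a union of cells with $\mu_t(A)\le\theta$.

Put $K'=K_0\one_{A^c\times A^c}$ and $g(x)=\la\eta,K'(x,\cdot)\ra$. Every row
and every column of $|K'|$ has $\mu_t$-integral at most $\theta^2$. Therefore
\[
|g|\le\N_\theta(\eta),\qquad
\la\mu_t,|g|\ra\le\theta^2\|\eta\|_\Q\le\theta\N_\theta(\eta),
\]
where the last step uses test functions with values $\pm\theta$. The
definition of $\N_\theta$ now gives $|\la\eta,g\ra|\le\N_\theta(\eta)^2$. So,
for all $K\in\mathcal K$,
\[
|\la\eta\otimes\eta,K_0\ra|\le\N_\theta(\eta)^2+2\|\eta\|_{\Q,A}\|\eta\|_\Q .
\]
By Proposition~\ref{prop:first} and Cauchy--Schwarz, the right-hand side has
mean at most $Ck_0e^t(1/\log(1/\theta)+\theta^{1/4})\le C_d\ell e^t$.
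\end{proof}

Taking $K(x,y)=g(x)g(y)$, and then $K(x,y)=\la B(\delta_x,\delta_y),g\ra$, we
obtain
\begin{equation}\label{crude}
\E\|\eta_t\|_{(0)}^2\le C_d\ell e^t,\qquad
\E\|B(\eta_t,\eta_t)\|_{(a)}\le C_d\ell(1+a)e^t .
\end{equation}
The second part of Lemma~\ref{lem:quad} saves a factor $u$ in the next
estimate. This is what makes the term $\log\log n$ in
Corollary~\ref{cor:horizon} exact.

\begin{lemma}\label{lem:fine}
For all $u\ge0$,
\[
\int_0^u\E\|U_{s,u}B(\eta_s,\eta_s)\|_{(0)}\,ds\le C_d\ell(\ell+u)e^u .
\]
\end{lemma}

\begin{proof}
Put $v=u-s$. For $g$ with $|g|\le1$ and $[g]\le1$, let
\[
K_g(x,y)=\tfrac12e^{-v}\la U_{s,u}(B(\delta_x,\delta_y)-\mu_s),g\ra .
\]
These functions satisfy the assumptions of the first part of
Lemma~\ref{lem:quad}, with $a=4v+1$. As $\eta_s$ has mass zero,
$\la U_{s,u}B(\eta_s,\eta_s),g\ra=2e^v\la\eta_s\otimes\eta_s,K_g\ra$. The
integrand in the statement is thus at most $C_d\ell(1+v)e^u$.

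Now apply the first bound in (\ref{crude}) to the flow started at $\mu_s$. It
gives
\[
\la\mu_s\otimes\mu_s,\sup_g|K_g|\ra
\le\tfrac12e^{-v}\int\|U_{s,u}(\delta_z-\mu_s)\|_{(0)}\,dF(\mu_s)(z)
\le C_d\sqrt\ell\,e^{-v/2}.
\]
This is at most $e^{-a/20}$ when $v\ge v_0=C_d+2\log\ell$. For such $v$, the
integrand is at most $C_d\ell e^u$. Since $(1+v_0)^2\le C_d\ell$, integration
gives the claim.
\end{proof}

\subsection{The second-order remainder}

In order to handle the supremum over time later on, we expand
$\Phi_u=F\circ S_u$ rather than $S_u$. Put
$\Phi_u'(\mu)\xi=2B(\mu_u,U_{0,u}\xi)$. Since $\frac d{dt}\mu_t$ solves
(\ref{lin}),
\begin{equation}\label{timeder}
\frac d{du}\Phi_u(\mu)=\Phi'_u(\mu)\bigl(F(\mu)-\mu\bigr).
\end{equation}

\begin{proposition}\label{prop:second}
Let $\xi$ be an elementary perturbation of $\mu$, and let $h>0$ be such that
$\mu+h\xi\in\mathcal P(\X)$ almost surely. Define $\Theta$ by
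\[
\Phi_u(\mu+h\xi)-\Phi_u(\mu)=h\Phi'_u(\mu)\xi+\Theta .
\]
Both terms on the right have total variation at most $8he^u$. Moreover:
\begin{enumerate}
\item[(a)] for every kernel, $\|\Theta\|\le12h^2e^{2u}$;
\item[(b)] if $\kappa$ is $L$-Lipschitz and $(1+u)he^u\le1$, then
$\E\|\Theta\|_{(0)}\le C_dh^2\ell(\ell+u)e^u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta_t=S_t(\mu+h\xi)-\mu_t$, $\eta_t=U_{0,t}\xi$ and
$\rho_t=\zeta_t-h\eta_t$. By (\ref{TV}), both $\|\zeta_t\|$ and $\|h\eta_t\|$
are at most $2he^t$, which gives the first assertion. Since
$\frac d{dt}\zeta_t=2B(\mu_t,\zeta_t)-\zeta_t+B(\zeta_t,\zeta_t)$, we have
\begin{equation}\label{duhamel}
\rho_t=\int_0^tU_{s,t}B(\zeta_s,\zeta_s)\,ds,\qquad
\Theta=2B(\mu_u,\rho_u)+B(\zeta_u,\zeta_u).
\end{equation}
Hence $\|\rho_u\|\le4h^2e^{2u}$, and (a) follows.

For (b), put $y_t=\E\|\rho_t\|_{(4(u-t))}$ for $t\le u$, and use
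\begin{equation}\label{split}
B(\zeta_s,\zeta_s)=h^2B(\eta_s,\eta_s)+B(\zeta_s+h\eta_s,\rho_s).
\end{equation}
Together with (\ref{holder}) and (\ref{duhamel}), this gives
\begin{equation}\label{gron}
y_t\le h^2\int_0^t\E\|U_{s,t}B(\eta_s,\eta_s)\|_{(4(u-t))}\,ds
+Che^t\int_0^ty_s\,ds .
\end{equation}
By (\ref{holder}) and (\ref{crude}), the first term is at most
$C_dh^2\ell(1+u)^2e^t$. As $he^u\le1$, Gronwall's lemma applied to $e^{-t}y_t$
yields $y_t\le C_dh^2\ell(1+u)^2e^t$. We now return to (\ref{gron}) with
$t=u$, and use Lemma~\ref{lem:fine} for the first term:
\[
y_u\le C_dh^2\ell(\ell+u)e^u+C_d\,he^u\,h^2\ell(1+u)^2e^u
\le C_dh^2\ell(\ell+u)e^u .
\]
Finally, (\ref{holder}), (\ref{crude}), (\ref{duhamel}) and (\ref{split}) give
$\E\|\Theta\|_{(0)}\le Cy_u+C_dh^2\ell e^u$.
\end{proof}

\section{Concentration of the empirical opinion distribution}\label{sec:conc}

We now prove Theorem~\ref{thm:upper}. Since $\Err\le1$, we may assume that
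$1\le q\le m$ and $\beta\le1$. The first step replaces $W_1$ by a
finite-dimensional seminorm, by Fourier smoothing as in Bobkov and Ledoux
\cite{BL}.

\begin{lemma}\label{lem:fourier}
There exist a Euclidean space, a measurable map $\phi$ from $\X$ to its unit
ball, and a compact convex symmetric set $\W$ contained in its ball of radius
$\Gamma\le C_d\sqrt m\,r_d(m)$, with the following properties. For $w\in\W$,
the function $w\cdot\phi$ is $1$-Lipschitz. Moreover, with
$|y|_*=\max_{w\in\W}w\cdot y$ and $|\eta|_*=|\la\eta,\phi\ra|_*$,
\[
W_1(\mu,\nu)\le|\mu-\nu|_*+C_dr_d(m)\qquad\forall\mu,\nu\in\mathcal P(\X).
\]
\end{lemma}

\begin{proof}
Let $J=\lceil m^{1/d}\rceil$, and let $k$ range over the nonzero vectors of
$\mathbb Z^d$ with $|k|_\infty\le J$. Put $\Gamma^2=\sum_k|k|^{-2}$. This sum
is at most $C$, $C\log(e+J)$ or $C_dJ^{d-2}$, according as $d=1$, $d=2$ or
$d\ge3$, which gives the bound on $\Gamma$. Let $\phi(x)$ be the real vector
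with components $\cos(\pi k\cdot x)/(\Gamma|k|)$ and
$\sin(\pi k\cdot x)/(\Gamma|k|)$. Let $\W$ consist of all $w$ with
$|w|\le\Gamma$ for which $w\cdot\phi$ is $1$-Lipschitz.

Extend a $1$-Lipschitz function $g$ from $\X$ to $[0,1]^d$, and then by
reflections to a $1$-Lipschitz function of period $2$ in each variable.
Convolve it with a product of Jackson kernels. Such a product is a nonnegative
trigonometric polynomial of degree at most $J$ in each variable, with integral
one and first absolute moment at most $C_d/J$. The result
$g_J=c_0+\sum_kc_ke^{i\pi k\cdot x}$ is $1$-Lipschitz, and
$|g-g_J|\le C_d/J\le C_dr_d(m)$. Parseval's identity for $\nabla g_J$ gives
$\sum_k|k|^2|c_k|^2\le1$. Hence $g_J-c_0=w\cdot\phi$ for some $w\in\W$.
\end{proof}

Note that, if $\eta$ has mass zero, then $|\eta|_*\le\|\eta\|$, and in the
Lipschitz case also $|\eta|_*\le\|\eta\|_{(0)}$.

The second step is a martingale inequality. Consider an adapted process $Y$ in
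the Euclidean space of Lemma~\ref{lem:fourier}, started at $0$, of one of two
types:
\begin{enumerate}
\item[(I)] $Y$ makes finitely many steps, each of the form $D+D'$ with
$\E'D=0$;
\item[(II)] on a bounded time interval, $Y$ makes steps $D+D'$ at the times of
a rate-$n$ Poisson process, and moves with velocity $-n\E'D$ between them.
\end{enumerate}
Here $\E'$ is the expectation over a step made at the current time, given the
past. By the \emph{total} of a function of time we mean its sum over the steps
in case (I), and $n$ times its integral in case (II).

\begin{lemma}\label{lem:mart}
Suppose that $|D|_*\le b$ and $|D'|_*\le b$, and that
\[
\E'|D|^2\le v,\qquad \sup_{w\in\W}\E'(w\cdot D)^2\le v,\qquad
\E'|D'|_*\le v',
\]
where $v$ and $v'$ are deterministic functions of time, with totals at most
$\sigma^2$ and $\varrho$, respectively. Then
\[
\bigl\|\sup|Y|_*\bigr\|_q\le C\bigl((\Gamma+\sqrt q)\sigma+qb+\varrho\bigr).
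\]
\end{lemma}

The proof uses a smoothing device from online optimization; see \cite{RS} for
the connection of such devices with martingale tail bounds.

\begin{proof}
Let $\Psi(y)=\max_{w\in\W}\{w\cdot y-\sigma|w|^2/(2\Gamma)\}$. The gradient of
$\Psi$ at $y$ is the Euclidean projection of $\Gamma y/\sigma$ on $\W$, so it
is $(\Gamma/\sigma)$-Lipschitz. Also,
\[
\Psi(0)=0,\qquad |y|_*\le\Psi(y)+\Gamma\sigma/2,\qquad
\Psi(y+z)\le\Psi(y)+|z|_* .
\]
Hence, with $w=\nabla\Psi(y)$,
\[
\Psi(y+D+D')-\Psi(y)\le w\cdot D+Z,\qquad
Z=\min\Bigl\{\frac{\Gamma|D|^2}{2\sigma},2b\Bigr\}+|D'|_*\le3b .
\]
For $0<\lambda\le1/(4b)$, we have
$e^{\lambda(w\cdot D+Z)}\le1+\lambda w\cdot D+\lambda^2(w\cdot D)^2+3\lambda Z$.
Therefore
\[
\E'e^{\lambda(\Psi(y+D+D')-\Psi(y))}-1-\lambda w\cdot\E'D
\le\lambda^2v+3\lambda\Bigl(\frac{\Gamma v}{2\sigma}+v'\Bigr).
\]
Let $\Lambda$ be the running total of the right-hand side. In both cases,
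$\exp(\lambda\Psi(Y)-\Lambda)$ is a supermartingale. By the maximal
inequality, with probability at least $1-e^{-x}$,
\[
\sup|Y|_*\le2\Gamma\sigma+3\varrho+\lambda\sigma^2+x/\lambda .
\]
For $\lambda=\min\{\sqrt x/\sigma,1/(4b)\}$, the last two terms add up to at
most $2\sigma\sqrt x+4bx$. Integrating this tail bound proves the lemma.
\end{proof}

We can now control the interaction term at a fixed time.

\begin{lemma}\label{lem:fixed}
In both cases of Theorem~\ref{thm:upper}, for $t\le\tau$,
\[
\bigl\|\,|F(\mu^n_t)-F(\mu_t)|_*\bigr\|_q
\le C(\Gamma+\sqrt q)\sqrt{e^t/n}+Cqe^t/n+C_d\beta e^{t-\tau}.
\]
\end{lemma}

\begin{proof}
Consider a step $\la\Phi_u(\mu+h\xi)-\Phi_u(\mu),\phi\ra$ as in
Proposition~\ref{prop:second}, with $u\le t$ and $h\le1/n$. Split it into
$D=h\la\Phi'_u(\mu)\xi,\phi\ra$ and $D'=\la\Theta,\phi\ra$. Then
$|D|_*,|D'|_*\le8e^t/n$. Moreover, $D=2h\la U_{0,u}\xi,\tilde\phi\ra$, where
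$\tilde\phi(x)=\la B(S_u\mu,\delta_x),\phi\ra$ has norm at most one. So
Proposition~\ref{prop:first} gives $\E|D|^2\le Ch^2e^u$. The same bound holds
for $\E(w\cdot D)^2$, $w\in\W$, because $w\cdot\phi$ differs by a constant
from a function bounded by one. Finally, Proposition~\ref{prop:second} bounds
$\E|D'|_*$ by $12h^2e^{2u}$ in case (a) and by $C_dh^2\ell(\ell+u)e^u$ in case
(b), where its assumption follows from $\beta\le1$. Thus, uniformly in $\mu$,
we may take
\begin{equation}\label{step}
b=8e^t/n,\qquad v=Ch^2e^u,\qquad v'=C_dh^2e^um\beta .
\end{equation}

We use this twice, according to the decomposition
\[
F(\mu^n_t)-F(\mu_t)=\bigl[\Phi_0(\mu^n_t)-\Phi_t(\mu^n_0)\bigr]
+\bigl[\Phi_t(\mu^n_0)-\Phi_t(\mu_0)\bigr].
\]
For the first bracket, let $Y_s=\la\Phi_{t-s}(\mu^n_s)-\Phi_t(\mu^n_0),\phi\ra$
for $0\le s\le t$. Its jumps are steps of the above kind, with $h=1/n$,
$u=t-s$, $\mu=\mu^n_{s-}$ and $\E'\xi=F(\mu)-\mu$. By (\ref{timeder}), $Y$ is
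of type (II). By (\ref{step}), Lemma~\ref{lem:mart} applies with
$\sigma^2=Ce^t/n$ and $\varrho=C_d\beta e^{t-\tau}$.

For the second bracket, extend the initial opinions to an infinite independent
sequence of law $\mu_0$, and let $\nu_j$ be the empirical measure of the first
$j$ of them. Then
\[
\nu_{j-1}=\nu_j+\frac1{j-1}\bigl(\nu_j-\delta_{X^j_0}\bigr).
\]
By exchangeability, the conditional law of $X^j_0$ given
$\nu_j,\nu_{j+1},\dots$ is $\nu_j$. So, for any $n'>n$, the sequence
$\la\Phi_t(\nu_j)-\Phi_t(\nu_{n'}),\phi\ra$, for $j=n',n'-1,\dots,n$, is of
type (I), with $u=t$ and $h=1/(j-1)$. As $\sum_{j>n}(j-1)^{-2}\le2/n$,
Lemma~\ref{lem:mart} applies with the same parameters as before. It remains to
let $n'\to\infty$. By (\ref{tree}), $\la\Phi_t(\nu),\phi\ra$ is a countable
convex combination of integrals of bounded measurable functions against tensor
powers of $\nu$. The law of large numbers for $V$-statistics and bounded
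convergence show that
$\la\Phi_t(\nu_{n'}),\phi\ra\to\la\Phi_t(\mu_0),\phi\ra$ in $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M_t=\mu^n_t-\mu^n_0-\int_0^t(F(\mu^n_s)-\mu^n_s)\,ds$. Variation of
constants gives
\[
\mu^n_t-\mu_t=e^{-t}(\mu^n_0-\mu_0)+M_t
+\int_0^te^{s-t}\bigl(F(\mu^n_s)-F(\mu_s)-M_s\bigr)\,ds ,
\]
and therefore
\[
\sup_{t\le\tau}|\mu^n_t-\mu_t|_*\le|\mu^n_0-\mu_0|_*+2\sup_{t\le\tau}|M_t|_*
+\int_0^\tau|F(\mu^n_s)-F(\mu_s)|_*\,ds .
\]
Lemma~\ref{lem:mart} applies to the first two terms, with types (I) and (II)
respectively, and with $D'=0$, $b=2/n$ and $\sigma^2=4(1+\tau)/n\le4/m$. For
the third term, use Minkowski's inequality and Lemma~\ref{lem:fixed}. As
$q\le m$, we obtain
\begin{equation}\label{star}
\Bigl\|\sup_{t\le\tau}|\mu^n_t-\mu_t|_*\Bigr\|_q
\le C(\Gamma+\sqrt q)/\sqrt m+C_d\beta .
\end{equation}
Lemma~\ref{lem:fourier} turns this into (\ref{moment}). Finally, by Markov's
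inequality, $\Err$ reaches $e$ times the bound (\ref{moment}) with probability
at most $e^{-q}$. Taking $q=\max\{1,cm\eps^2\}$, and using
$m^{-1/2}\le r_d(m)$ for $m\ge1$, we get (\ref{tail}).
\end{proof}

\begin{remark}
In case (a), the proof of (\ref{star}) uses no property of the functions
$w\cdot\phi$ other than that their oscillation is at most one. This gives a
result for unbounded $\X$, in the transport distance $\widetilde W_1$ with
cost $\min\{|x-y|,1\}$. The family $\{\mu_t:t\le\tau\}$ is tight. So, given
$\vartheta>0$, there is a finite partition $\Q$ whose cells have diameter at
most $\vartheta$, except for one cell whose $\mu_t$-mass is at most
$\vartheta$ for all $t\le\tau$. Let $\phi$ be the vector of cell indicators,
and $\W=[-\frac12,\frac12]^\Q$. Coupling within cells gives
$\widetilde W_1(\nu,\mu_t)\le|\nu-\mu_t|_*+2\vartheta$. Taking
$\vartheta=\eps/4$, we conclude from (\ref{star}) that, for every Borel set
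$\X$, every kernel and every $\mu_0$,
\[
\limsup_{n\to\infty}\frac1n\log
\PP\Bigl(\sup_{t\le\tau}\widetilde W_1(\mu^n_t,\mu_t)\ge\eps\Bigr)
\le-c\,\eps^2e^{-\tau}.
\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:DW}]
Here $K$ denotes constants independent of $n,\tau,q$. If $e^{3\tau}\le n$,
then $e^\tau/m\le m^{-1/2}$, and Theorem~\ref{thm:upper}(a) suffices. So
assume that $\log n\le3\tau$.

Add to $\X$ a point $\dagger$ whose distance from each point of $\X$ lies in
$[1,3]$. For $\vartheta\in(0,1]$ and $x,y\in\X$, put
$\chi_\pm=\min\{1,(\pm(|x-y|-R))_+/\vartheta\}$ and
\[
\tilde\kappa(\cdot|x,y)=\chi_-\delta_{x+\omega_0(y-x)}+\chi_+\delta_x
+(1-\chi_--\chi_+)\delta_\dagger .
\]
Let $\tilde\kappa=\delta_\dagger$ when either argument is $\dagger$. This
kernel is $(C/\vartheta)$-Lipschitz. Run the two systems with the same initial
opinions and encounters. Each opinion in the modified system is then either
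$\dagger$ or equal to the original one, and the same coupling works on the
trees in (\ref{tree}). Put $\pi_t=\tilde\mu_t(\{\dagger\})$. Since
$\tilde\mu^n_t(\{\dagger\})\le\pi_t+W_1(\tilde\mu^n_t,\tilde\mu_t)$, the
triangle inequality gives
\[
W_1(\mu^n_t,\mu_t)\le4W_1(\tilde\mu^n_t,\tilde\mu_t)+6\pi_t .
\]

Let $\mathcal L_s\nu$ be the image of $\mu_s\otimes\nu$ under
$(x,y)\mapsto x+\omega_0(y-x)$. Then
$\mu_t\le\mu_0+\int_0^t\mathcal L_s\mu_s\,ds$, and $\mathcal L_s$ multiplies
the supremum of a density by at most $\omega_0^{-d}$. By iteration, $\mu_t$
has a density bounded by $Ke^{Kt}$; compare \cite[Corollary~1]{CF}. As
$\tilde\mu_t\le\mu_t$ on $\X$,
\[
\frac d{dt}\pi_t\le\pi_t
+(\mu_t\otimes\mu_t)\bigl(\bigl||x-y|-R\bigr|<\vartheta\bigr)
\le\pi_t+K\vartheta e^{Kt}.
\]
Hence $\pi_t\le K\vartheta e^{K\tau}$ on $[0,\tau]$. Choosing
$\vartheta=e^{-K\tau}/n$ gives $\pi_t\le K/n$ and $\ell\le K(1+\tau)$. The
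claim follows from Theorem~\ref{thm:upper}(b), applied to $\tilde\kappa$.
\end{proof}

\section{Optimality of the estimates}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we construct deterministic update rules
$\gamma_i:\X_i^2\to\X_i$ on three disjoint compact subsets $\X_1,\X_2,\X_3$ of
$(0,1)^d$. Their analysis uses the \emph{ancestors} of an agent $a$ at time
$t$. These are found by starting from the set $\{a\}$ and running time
backward to $0$, adding the observed agent whenever a member of the set is
activated.

\begin{lemma}\label{lem:anc}
Mark either a fixed set of $pn$ agents, or each agent independently with
probability $p$, independently of the encounters. The expected fraction of
agents having a marked ancestor at time $t$ lies between $c\min\{1,pe^t\}$ and
$pe^t$.
\end{lemma}

\begin{proof}
For a uniformly chosen agent, the set of ancestors is uniform given its size.
The size jumps from $i$ to $i+1$ at rate $i(1-i/n)$. Its mean is thus at most
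$e^t$, which gives the upper bound. The time needed to reach a size $j\le n/2$
has mean $\sum_{i<j}(1/i+1/(n-i))\le\log j+2$, and variance at most
$4\sum_ii^{-2}<7$. By Chebyshev's inequality, with probability at least $1/2$
the size at time $t$ is at least
$j=\max\{1,\lfloor\min\{n/2,e^{t-6}\}\rfloor\}$. On this event, a marked
ancestor exists with probability at least $1-(1-p)^j$. This gives the lower
bound $c\min\{1,pn,pe^t\}$, which is the stated one if $pn\ge1$ or $e^t\le n$,
and trivially if $p=0$. For a fixed set these cases are exhaustive. For
independent marks, we assert and use the lower bound only when $pn\ge1$.
\end{proof}

\subsection{Undecided agents}

Let $\X_1$ consist of a closed cube $Q$ and a point $o\notin Q$. Put
$\gamma_1(o,y)=y$, and $\gamma_1(x,y)=x$ for $x\in Q$. Thus an undecided
agent, at $o$, adopts the opinion it observes, while a decided agent never
changes. The map $\gamma_1$ is Lipschitz.

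\begin{proposition}\label{prop:ex1}
For the rule $\gamma_1$, one has
$\sup_{\mu_0}\|\Err\|_q\ge c_d\min\{1,r_d(m)+\sqrt{q/m}\}$.
\end{proposition}

\begin{proof}
Let $\nu$ be uniform on $Q$, and let $\hat\nu_k$ be the empirical measure of
$k$ independent points of law $\nu$. We use the classical bound
\begin{equation}\label{iid}
\|W_1(\hat\nu_k,\nu)\|_q\ge c_d\min\{1,r_d(k)+\sqrt{q/k}\}.
\end{equation}
To obtain the term $\sqrt{q/k}$, test against the first coordinate, and use
symmetry and Jensen's inequality: the average of $k$ independent signs has
$L^q$ norm at least $c\min\{1,\sqrt{q/k}\}$ \cite{Hit}. This also covers
$r_1$. The bound $\E W_1(\hat\nu_k,\nu)\ge c_dr_d(k)$ is the theorem of Ajtai,
Koml\'os and Tusn\'ady \cite{AKT} for $d=2$. For $d\ge3$, it holds because $k$
balls of radius $c_dk^{-1/d}$ cover at most half of $Q$.

As $\Err$ is nondecreasing in $\tau$, we may replace $\tau$ by
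$\min\{\tau,(\log(n/8))_+\}$. This changes the claimed bound by at most a
constant factor, and ensures that $m\ge8$ or $\tau=0$. Take
$\mu_0=(1-e^{-\tau})\delta_o+e^{-\tau}\nu$. Then $\mu_\tau$ is also a mixture
of $\delta_o$ and $\nu$. By Chebyshev's inequality, the number $k$ of
initially decided agents lies in $[m/2,3m/2]$ with probability at least $1/2$.
Given $k$, their opinions are independent of law $\nu$. Call their empirical
measure $\hat\nu_k$.

Condition on the initial opinions $X_0$, with $k$ in that range. Let $g$ be
$1$-Lipschitz on $Q$ with $\la\nu,g\ra=0$, and set $g(o)=0$. Then $g$ is
$C_d$-Lipschitz on $\X_1$, and $\la\mu_\tau,g\ra=0$. By the symmetry among the
initially decided agents,
\[
\E[\la\mu^n_\tau,g\ra\,|\,X_0]=\iota\,\la\hat\nu_k,g\ra ,
\]
where $\iota$ is the conditional expected fraction of decided agents at time
$\tau$. An agent is decided exactly when it has an initially decided ancestor,
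so $\iota\ge c$ by Lemma~\ref{lem:anc}. Optimizing over $g$ gives
$\E[\Err|X_0]\ge c_dW_1(\hat\nu_k,\nu)$. Jensen's inequality and (\ref{iid})
finish the proof.
\end{proof}

\subsection{Agents who record their ancestry}

Let the opinions be the nonempty finite subsets of $[0,1]$, together with a
symbol $\dagger$. Put $\gamma_2(x,y)=x\cup y$ if $x$ and $y$ are disjoint
finite sets, and $\gamma_2(x,y)=\dagger$ otherwise. Written as increasing
tuples, the finite sets form an uncountable standard Borel space. We identify
it with a closed cube by a Borel isomorphism, and place $\dagger$ outside that
cube. This defines $\X_2$, and $\gamma_2$ is measurable.

\begin{proposition}\label{prop:ex2}
For the rule $\gamma_2$, with $\mu_0$ the law of a uniformly distributed
singleton, one has $\E\,\Err\ge c_d\min\{1,e^\tau/m\}$ for all $\tau\ge1$.
\end{proposition}

\begin{proof}
In (\ref{tree}) the leaves almost surely carry distinct singletons, so
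$\mu_\tau(\{\dagger\})=0$. In the finite system, trace the ancestors of an
agent at time $\tau$. If at some step the observed agent already belongs to
the set, then some initial singleton enters the history of the agent twice,
and its final opinion is $\dagger$. While the set has $j$ members, steps occur
at rate $j$, and each has probability $j/n$ of being such a repetition. Hence,
with $N$ geometric of mean $e^\tau$,
\[
\E\mu^n_\tau(\{\dagger\})\ge1-\E\prod_{j<N}(1-j/n)_+
\ge\E\bigl[1-e^{-N(N-1)/(2n)}\bigr].
\]
Since $\PP(N\ge e^\tau)\ge(1-e^{-\tau})^{e^\tau}\ge1/4$, the right-hand side
is at least $c\min\{1,e^{2\tau}/n\}$. As $\dagger$ is isolated in $\X_2$, the
claim follows.
\end{proof}

\subsection{Agents who record their smallest ancestral label}

The last rule detects common ancestry by comparing minima, as in min-wise
hashing \cite{Bro}. An opinion is a pair $(x,z)$, consisting of a \emph{label}
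$x=(x_1,x_2,\dots)\in\{0,1\}^{\mathbb N}$ and a \emph{level}
$z\in\{0,1,\dots,\infty\}$. Labels are ordered lexicographically. Let
$\lambda(x,x')$ be the length of the longest common prefix of $x$ and $x'$ if
$x_1=x'_1=1$, and let it be $0$ otherwise. Put
\[
\gamma_3\bigl((x,z),(x',z')\bigr)
=\bigl(\min\{x,x'\},\ \max\{z-2,\,z'-2,\,\lambda(x,x')\}\bigr).
\]
A partial match of two labels produces a finite level, which decays. An exact
match produces the level $\infty$, which spreads. Labels starting with $0$
eventually switch the comparisons off.

Identify $(x,z)$ with the real number
$\sum_{j\ge1}(2x_j+4\cdot\one_{\{z\ge j\}})8^{-j}$. If the digits of two
opinions first differ at position $j$, their distance lies between $8^{-j}$
and $8^{1-j}$. The first $j$ digits of the output of $\gamma_3$ are determined
by the first $j+2$ digits of its inputs. Hence $\gamma_3$ is Lipschitz, and so
is the function $\one_{\{z\ge1\}}$. We take for $\X_3$ an affine copy of this
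compact set on a segment.

\begin{proposition}\label{prop:ex3}
There is an absolute constant $\tau_0$ such that, for the rule $\gamma_3$, one
has $\sup_{\mu_0}\E\,\Err\ge c_d\min\{1,\tau/m\}$ whenever $\tau\ge\tau_0$ and
$1\le m\le\tau^2$.
\end{proposition}

\begin{proof}
Put $p=e^{-\tau/8}$ and $t_1=\tau/16$, and note that $n\ge e^\tau$. Under
$\mu_0$, let the level be $0$, and let the bits of the label be independent,
with $\PP(x_1=0)=p$ and all other bits fair.

\emph{The mean-field dynamics.} The distribution function $G_t$ of the label
solves $\frac d{dt}G_t=G_t(1-G_t)$. So $G_t=f_t(G_0)$, where
$f_t(y)=ye^t/(1-y+ye^t)$, and $f_t'(y)\le p^{-2}e^{-t}$ for $y\in[p,1]$. It
follows that any prefix of length $j$ starting with $1$ has probability at
most $2^{1-j}p^{-2}e^{-t}$ at time $t$. Thus $u_j(t)=\mu_t(z\ge j)$ satisfies,
for $j\ge1$,
\[
u_j(t)\le\int_0^te^{s-t}\bigl(2u_{j+2}(s)+2^{1-j}p^{-2}e^{-s}\bigr)\,ds .
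\]
We iterate this inequality. The remainder after $i$ iterations is at most
$(2t)^i/i!$, which tends to zero. Therefore
\begin{equation}\label{mf}
u_1(\tau)\le p^{-2}\int_0^\tau e^{s-\tau}
\sum_{i\ge0}\frac{(2(\tau-s))^i}{4^i\,i!}\,e^{-s}\,ds
\le2p^{-2}e^{-\tau/2}=2e^{-\tau/4}.
\end{equation}

\emph{The finite system.} Let $Y_s$ be the number of agents at level $\infty$
at time $s$. It never decreases, and it increases by one at rate
$Y_s(1-Y_s/n)+J_s$. Here $nJ_s$ is the number of ordered pairs of agents, not
necessarily distinct, who have finite levels and the same label, starting with
$1$.

For $s\le t_1$, consider the labels $x$ with $p<G_0(x)\le e^{-s}$, all of
which start with $1$. Let $I_s$ and $k_s$ be the numbers of agents holding
such a label at times $s$ and $0$, respectively. Under $\mu_0$ the variable
$G_0(x)$ is uniform on $[0,1]$, so $\E k_s\le ne^{-s}$. The label of an agent
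is the smallest initial label among its ancestors. We may thus apply
Lemma~\ref{lem:anc} with marking probabilities $e^{-s}\ge1/n$ and $p$. If
$\tau_0$ is large, this gives $\E I_s\ge n(c-pe^s)\ge3c_0n$, for an absolute
constant $c_0>0$. No new labels are ever created, so by Cauchy--Schwarz,
\begin{equation}\label{CS}
(I_s-Y_s)_+^2\le nJ_sk_s .
\end{equation}

Let $\varsigma=\min\{t_1,\inf\{s:e^{-s}Y_s\ge\tau\}\}$ and
$V=e^{-\varsigma}Y_\varsigma$, so that $V\le\tau+1$. We claim that
$\E V\ge c\tau$. This is clear if $\PP(\varsigma<t_1)\ge c_0$. Otherwise, for
$s<t_1$ and large $\tau_0$,
\[
\E\bigl[(I_s-Y_s)_+\one_{\{s<\varsigma\}}\bigr]
\ge3c_0n-c_0n-\tau e^{t_1}\ge c_0n .
\]
By (\ref{CS}) and Cauchy--Schwarz again,
$\E[J_s\one_{\{s<\varsigma\}}]\ge c_0^2e^s$. Dynkin's formula then proves the
claim:
\[
\E V=\E\int_0^\varsigma e^{-s}\bigl(J_s-Y_s^2/n\bigr)\,ds
\ge c_0^2t_1-\tau^2e^{t_1}/n\ge c\tau .
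\]

An agent who observes the level $\infty$ adopts it. By the strong Markov
property at time $\varsigma$, and Lemma~\ref{lem:anc} for a fixed set,
\[
\frac{\E Y_\tau}n\ge c\,\E\min\{1,V/m\}\ge\frac{c\,\E V}{\max\{m,\tau+1\}}
\ge c\min\{1,\tau/m\}.
\]
As $\tau/m\ge1/\tau$, this is more than twice the bound (\ref{mf}) if $\tau_0$
is large. Testing $\mu^n_\tau-\mu_\tau$ against $\one_{\{z\ge1\}}$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both kernels have the form $\kappa(\cdot|x,y)=\delta_{\gamma(x,y)}$. For the
first, let $\gamma=\gamma_i$ on $\X_i^2$ for $i=1,2$, and $\gamma(x,y)=x$
elsewhere. Propositions~\ref{prop:ex1} and~\ref{prop:ex2} give the claim. For
$\tau<1$ the former suffices, since then
$\min\{1,\beta\}\le C\min\{1,m^{-1/2}\}$.

For the second, let $\gamma=\gamma_i$ on $\X_i^2$ for $i=1,3$. This map is
Lipschitz on the union of these two disjoint compact sets. Extend each of its
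coordinates to a Lipschitz function on $\X^2$, and compose with the projection
on a closed cube that contains $\X_1\cup\X_3$ and lies in $\X$.
Propositions~\ref{prop:ex1} and~\ref{prop:ex3} give the claim. Again the
former suffices if $\tau<\tau_0$, if $m<1$ or if $m>\tau^2$, since in each of
these cases $\min\{1,\beta\}\le C\min\{1,m^{-1/2}\}$.
\end{proof}

\end{document}
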